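\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,booktabs,tabularx}
\newcommand{\cevns}{\ensuremath{\mathrm{CE}\nu\mathrm{NS}}}
\newcommand{\Ncl}{\mathfrak{N}}

\title{Blind Directions as a Way Through the Neutrino Fog: Matched Targets, Arbitrary Light Mediators, and Exact Discovery Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nuclei with similar proton fractions separate the quark couplings of a light mediator poorly, and unknown mediators weaken dark-matter searches. We show that one nuclear parameter controls both effects, in opposite directions. At leading coherent order, we determine the closure of the multi-target recoil spectra that neutrinos can produce with an arbitrary flux and any number of vector and scalar mediators. One target cannot distinguish dark matter from this class. Two targets can do so only if their blind directions coincide. For such a pair, we construct a test that needs no neutrino template, is valid at every exposure, and is asymptotically optimal. For ideal $^{28}$Si and $^{4}$He detectors with equal neutrino statistics at $q=11$--$27\,\mathrm{MeV}$ and a standard halo, the uncertainty inflation is below $1.42$ for WIMP masses up to $6\,\mathrm{GeV}$ and below $1.58$ for all masses. In a recent xenon benchmark, one free coupling gives inflations of $3.07$--$12.6$. A helium control sample of equal size reduces them to less than $1.34$, for any number of isoscalar vector mediators. We also extend the Ge/Xe condition number of $115$ to a sharp bound for arbitrary sets of targets.
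\end{abstract}

\section{Introduction}

A low-energy nuclear recoil carries little information about the particle that caused it. Coherent elastic neutrino--nucleus scattering (\cevns) \cite{Freedman,Akimov} and the spin-independent scattering of a weakly interacting massive particle (WIMP) can produce almost the same spectrum. The resulting loss of discovery power is known as the neutrino fog \cite{Billard,OHare}. It has become a practical issue now that xenon detectors are sensitive to solar $^8$B neutrinos \cite{PandaX,XENON}. Light mediators aggravate it, because they change the shape of the neutrino spectrum as well as its normalization \cite{Boehm,DeRomeri}.

Serao, Ouchemhou, Capolupo and Capozziello \cite{Serao} recently quantified two aspects of this problem. The matrix that converts up- and down-quark couplings into the charges of $^{73}$Ge and $^{131}$Xe has a condition number of about $115$, so the two nuclei are blind to nearly the same combination. In addition, profiling one free vector coupling in an idealized xenon experiment inflates the uncertainty on a $6\,\mathrm{GeV}$ WIMP signal by factors of $3.068$, $4.078$ and $12.596$ for mediator masses of $1$, $10$ and $50\,\mathrm{MeV}$. Both results are local. The first concerns two targets, and the second concerns one target and one mediator of known mass.

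Several targets have long been used against both difficulties. Nuclei with very different neutron-to-proton ratios are preferred for separating quark couplings \cite{Barranco}, and ratios of their rates cancel flux systematics \cite{Dutta,Galindo}. For dark matter, Ruppin et al.\ \cite{Ruppin} combined targets using Standard Model (SM) neutrino spectra with uncertain normalizations. In their spin-independent examples, the impact of the background decreased by at most a factor of two. Gaspert et al.\ \cite{Gaspert} found gains from combining argon and xenon and also examined shape uncertainties. Aristizabal Sierra et al.\ \cite{Aristizabal} replaced the SM cross section by COHERENT measurements, and De Romeri et al.\ \cite{DeRomeri} recomputed the fog for specified mediators. These analyses rely on a neutrino flux model and on an assumed or externally measured cross section. We know of no earlier discovery guarantee that holds when both are unknown.

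Our approach builds on several existing ideas. The coherent rate is a quadratic form in the proton and neutron responses with target-independent coefficients, as noted for example in Ref.~\cite{Breso}. Eliminating an unknown incident distribution by comparing experiments in a common kinematic variable is the basis of halo-independent methods \cite{Fox}. These have been developed into two-experiment determinations of the WIMP mass \cite{Herrero} and adapted to neutrino-flux unfolding \cite{Chen}. The statistical tools are classical: conditional comparison of Poisson samples \cite{Przyborowski}, efficient scores \cite{Bickel}, and worst-case bounds on assignment probabilities \cite{Rosenbaum}.

In this paper, we characterize the recoil spectra that can be attributed to neutrinos and derive necessary and sufficient conditions for a WIMP signal to lie outside them. We then bound the resolution of a blind direction for any set of targets. The main result is an optimal dark-matter estimator and test for two nuclei with the \emph{same} blind direction and different masses. The usual criterion for target complementarity is thereby reversed. The results are analytic and, like those of Ref.~\cite{Serao}, refer to ideal detectors. Numbers not quoted from the literature are evaluations of the displayed formulas.

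\section{Interaction Models and Rates at Equal Momentum Transfer}
\label{sec:model}

Consider isotopes $a=1,\dots,n$ with masses $M_a$, exposed to the same neutrino flux. We label each event by its momentum transfer, $q^2=2M_aT$, in a common window $0<q_1\le q\le q_2$. Rates are given per unit $q^2$, and an unlabeled integral means $\int dq^2$ over this window. Efficiencies are unity, energies are reconstructed exactly, and there are no other backgrounds.

Write $\mathcal Z_a=Z_aF_{p,a}(q)$ and $\mathcal N_a=N_aF_{n,a}(q)$ for the proton and neutron responses, and $\delta=1-4\sin^2\theta_W=0.04572$. We define
\begin{equation}
\label{eq:c}
Q_a=\mathcal N_a-\delta\mathcal Z_a,
\qquad
c_a=\frac{\mathcal Z_a+\mathcal N_a}{Q_a}.
\end{equation}
We assume that $Q_a>0$ and that any two of the continuous functions $c_a(q)$ agree either everywhere or nowhere in the window. Targets with equal $c_a$ are called \emph{matched}. For nucleon couplings $g_p$ and $g_n$, comparing the coefficients of $\mathcal Z_a$ and $\mathcal N_a$ gives
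\begin{equation}
\label{eq:affine}
\frac{g_p\mathcal Z_a+g_n\mathcal N_a}{Q_a}=\gamma_0+\gamma_1c_a,
\qquad
\gamma_0=\frac{g_n-g_p}{1+\delta},
\qquad
\gamma_1=\frac{g_p+\delta g_n}{1+\delta}.
\end{equation}
Matched targets therefore have the same blind direction.

Let $\Ncl$ be the class of models with any integrable flux $\Phi(E)$, any flavor density matrix $\varrho(E)$, and any finite number of vector and chirality-changing scalar mediators. Their masses, real nucleon couplings, and neutrino flavor matrices $g_\nu$ and $y_\nu$ are unrestricted. Outgoing neutrinos are massless, and scalar and vector currents share the one-body form factors $F_{p,a}$ and $F_{n,a}$. The class contains the models V1, V2 and S1 of Ref.~\cite{Serao}. The leading coherent cross sections given there, divided by $dq^2/dT=2M_a$, yield
\begin{equation}
\label{eq:rate}
\begin{gathered}
\mu_a^\nu=\mathcal E_aQ_a^2\int_{q/2}^\infty dE\,\Phi(E)
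\left[\frac{G_F^2}{8\pi}\Big(1-\frac{q^2}{4E^2}\Big)\operatorname{tr}(V_a\varrho V_a^\dagger)
+\frac{q^2}{16\pi E^2}\operatorname{tr}(S_a\varrho S_a^\dagger)\right],\\
V_a=1-\frac{\sqrt2}{G_F}\sum_i\frac{g_{\nu,i}(\gamma_{0i}+\gamma_{1i}c_a)}{q^2+m_i^2},
\qquad
S_a=\sum_l\frac{y_{\nu,l}(\gamma_{0l}+\gamma_{1l}c_a)}{q^2+m_l^2}.
\end{gathered}
\end{equation}
Here $\mathcal E_a$ is the number of nuclei times the live time. Antineutrinos add terms of the same form. The nuclear mass does not appear.

The reference background is the SM rate for a nominal flux $\Phi_0$. It has the form $b_a=\mathcal E_aQ_a^2w(q)$, and we assume $w>0$ on the window. Any spectrum $\mu_a$ will be described by the ratio $R_a=\mu_a/b_a$.

Elastic, isospin-conserving WIMP scattering adds $\alpha s_a$ to the rate, where $\alpha$ is proportional to the cross section and
\begin{equation}
\label{eq:wimp}
s_a=\mathcal E_a(\mathcal Z_a+\mathcal N_a)^2\psi(q)\,\eta(v_a),
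\qquad
v_a=\frac q2\Big(\frac1{m_\chi}+\frac1{M_a}\Big),
\qquad
u_a\equiv\frac{s_a}{b_a}=c_a^2\,\eta(v_a)\frac{\psi(q)}{w(q)}.
\end{equation}
The mean inverse speed $\eta$ is continuous and nonincreasing. The continuous function $\psi>0$ is constant for a contact interaction and otherwise contains the dark-sector propagator. Unlike Eq.~\eqref{eq:rate}, this rate depends on $M_a$ at fixed $q$.

For numerical values we take $M_a=0.9315A_a\,\mathrm{GeV}$ and $F_{p,a}=F_{n,a}$, as Ref.~\cite{Serao} does for Ge and Xe. Then $c_a=[1-(1+\delta)x_a]^{-1}$ with $x_a=Z_a/A_a$, which gives Table~\ref{tab:c}. The response matrix $C$ of Ref.~\cite{Serao} has rows $(1+x_a,2-x_a)$ and $|\det C|=3|x_1-x_2|$. The condition number of a $2\times2$ matrix obeys $\kappa_2+\kappa_2^{-1}=\operatorname{tr}(C^TC)/|\det C|$, so
\begin{equation}
\label{eq:kappa}
|\Delta c|\equiv|c_1-c_2|=\frac{(1+\delta)\,c_1c_2\operatorname{tr}(C^TC)}{3(\kappa_2+\kappa_2^{-1})}.
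\end{equation}
The value $\kappa_2=115.04$ for Ge/Xe corresponds to $|\Delta c|=0.0887$. A matched pair has $\kappa_2=\infty$.

\begin{table}[t]
\centering\small
\caption{Charge coordinates for equal proton and neutron form factors.}
\label{tab:c}
\begin{tabular}{@{}lcccc@{}}
\toprule
Target & $^{131}$Xe & $^{73}$Ge & $^{40}$Ar & $^{4}$He, $^{28}$Si (any $N=Z$)\\
\midrule
$x_a$ & $54/131$ & $32/73$ & $18/40$ & $1/2$\\
$c_a$ & $1.757655$ & $1.846374$ & $1.888838$ & $2.095821$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph*{Poisson identities.}
The events $(a_j,q_j)$ form a Poisson process. Set $\langle f,f'\rangle=\sum_a\int b_af_af_a'$ and $\|f\|^2=\langle f,f\rangle$. For bounded $f$, the generating functional is $\mathbb E_R\prod_jf_{a_j}(q_j)=\exp\langle f-1,R\rangle$ \cite{Last}. It follows that the $m$th cumulant of $\sum_jf_{a_j}(q_j)$ is $\langle f^m,R\rangle$. The likelihood relative to the reference model is $\mathcal L_R=e^{-\langle R-1,1\rangle}\prod_jR_{a_j}(q_j)$. With $\mathbb E_0$ the reference expectation, the same formula gives
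\begin{equation}
\label{eq:poisson}
\mathbb E_0[\mathcal L_R\mathcal L_{R'}]=e^{\langle R-1,R'-1\rangle},
\qquad
\mathbb E_0\sqrt{\mathcal L_R\mathcal L_{R'}}=e^{-\|\sqrt R-\sqrt{R'}\|^2/2}.
\end{equation}
Factoring $\mathcal L_R-\mathcal L_{R'}$ as a difference of squares and applying the Cauchy--Schwarz inequality bounds $\frac12\mathbb E_0|\mathcal L_R-\mathcal L_{R'}|$. For every test,
\begin{equation}
\label{eq:tv}
\big|\Pr\nolimits_R(\text{reject})-\Pr\nolimits_{R'}(\text{reject})\big|
\le\Big(1-e^{-\|\sqrt R-\sqrt{R'}\|^2}\Big)^{1/2}.
\end{equation}

\section{What Can Neutrinos Imitate?}
\label{sec:cone}

We call a continuous spectrum \emph{hidden} if it is a uniform limit of spectra from $\Ncl$. Suppose a test has false-discovery probability at most $p$ for every model in $\Ncl$. By Eq.~\eqref{eq:tv}, it detects a hidden spectrum with probability at most $p$, whatever the exposure.

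\paragraph*{The set of hidden spectra.}
\emph{A continuous spectrum is hidden if and only if, at each $q$, there is a polynomial $P_q$ of degree at most two, nonnegative on the real line, with}
\begin{equation}
\label{eq:cone}
R_a(q)=P_q\big(c_a(q)\big)\qquad\text{\emph{for all} }a.
\end{equation}

We first make this condition explicit. The nonnegative quadratics are the functions $|\mathcal A_0+c\mathcal A_1|^2$ with $\mathcal A_0,\mathcal A_1\in\mathbb R^2$. Matched targets must have equal $R_a$. With one or two distinct values of $c_a$, there is no further condition beyond $R_a\ge0$, since $\sqrt{R_a}$ can be interpolated linearly. For $c_1<c_2<c_3$, three plane vectors $\mathcal B_a$ have the form $\mathcal A_0+c_a\mathcal A_1$ exactly when $(c_3-c_2)\mathcal B_1-(c_3-c_1)\mathcal B_2+(c_2-c_1)\mathcal B_3=0$. Equation~\eqref{eq:cone} then holds exactly when
\begin{equation}
\label{eq:triangle}
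(c_3-c_2)\sqrt{R_1},\qquad(c_3-c_1)\sqrt{R_2},\qquad(c_2-c_1)\sqrt{R_3}
\end{equation}
are the sides of a possibly degenerate triangle. Three values fix $P_q$, so all further rates follow by Lagrange interpolation. These conditions define a closed convex cone.

Necessity follows from Eq.~\eqref{eq:rate}. Both $V_a$ and $S_a$ are affine in $c_a$, and their squares enter $R_a$ with nonnegative, target-independent weights. Every model in $\Ncl$ thus satisfies Eq.~\eqref{eq:cone}, and so does every limit.

For sufficiency, a polynomial that fits the $R_a$ at one momentum fits them to any prescribed accuracy in a neighborhood of it. A finite partition of unity joins such polynomials into a continuous, nonnegative family that fits uniformly. After adding a small multiple of $1+c^2$, completing the square writes this family as $(f_0+f_1c)^2+f_2^2$ with continuous $f_i(q)$.

Now take the nominal flux and real flavor-universal couplings. Equation~\eqref{eq:rate} becomes $R_a=V_a^2+\omega(q)S_a^2$, with $\omega$ continuous and positive. The map $(g_p,g_n)\mapsto(\gamma_0,\gamma_1)$ is invertible. The constant and linear coefficients of $V_a-1$ and $S_a$ are therefore independent, arbitrary linear combinations of propagators. Differentiation in $m^2$ shows that the uniform closure of these combinations contains $(q^2+m^2)^{-j}$ for all $j\ge1$. These functions span an algebra that separates points and vanishes nowhere, so it is dense by the Stone--Weierstrass theorem. Hence $V_a$ can approach $f_0+f_1c_a$ and $S_a$ can approach $f_2/\sqrt\omega$, which completes the proof.

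\paragraph*{Consequences for discovery.}
A spectrum $R$ that is not hidden can be discovered. It violates one of the explicit conditions on an interval of $q$. Let $\ell(q)\in\mathbb R^n$ be $R(q)$ minus its Euclidean projection onto the cone. Then $\ell\cdot R=|\ell|^2$, while $\ell\cdot R'\le0$ for every $R'$ in the cone. Give each event the weight $\ell_a/b_a$, and multiply all exposures by $\mathcal T$ at fixed weights. The sum of weights has mean $\mathcal T\int|\ell|^2>0$ under $R$ and nonpositive mean throughout $\Ncl$.

Reject $\Ncl$ when this sum exceeds half its mean under $R$ and the total count is below twice its mean under $R$. By Chebyshev's inequality, the power tends to one and the false-discovery probability tends to zero uniformly. For the latter, apply the inequality to the count if a model predicts more than three times as many events as $R$. Otherwise apply it to the sum, whose variance is then $O(\mathcal T)$.

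Table~\ref{tab:class} applies this criterion to $R_a=1+\alpha u_a$. In the three-target case, let $U_q$ be the quadratic through the points $(c_a,u_a)$. If the middle point lies above the chord joining the other two, $1+\alpha U_q$ has a negative leading coefficient for every $\alpha>0$. If it lies strictly below the chord at all $q$, then $U_q$ is uniformly bounded below, and $1+\alpha U_q\ge0$ for small $\alpha$.

\begin{table}[t]
\centering\small
\caption{Whether a WIMP signal on the SM background can be distinguished from all models in $\Ncl$.}
\label{tab:class}
\begin{tabularx}{\textwidth}{@{}lX@{}}
\toprule
Targets & Outcome\\
\midrule
One & Hidden for every $\alpha>0$.\\
Two, unmatched & Hidden for every $\alpha>0$.\\
Two, matched & Discoverable for every $\alpha>0$, provided $\eta(v_1)\ne\eta(v_2)$ at some $q$.\\
Three distinct $c_a$ & Discoverable for every $\alpha>0$ if the middle $u_a$ lies above the chord at some $q$. Weak signals are hidden if it lies strictly below at all $q$.\\
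Four or more distinct $c_a$ & Discoverable for every $\alpha>0$ if, at some $q$, no quadratic passes through all $(c_a,u_a)$.\\
\bottomrule
\end{tabularx}
\end{table}

For the nuclei in Table~\ref{tab:c}, interpolation gives the sum rule
\begin{equation}
\label{eq:sumrule}
R_{\rm Xe}(q)=4.188\,R_{\rm Ge}(q)-3.413\,R_{\rm Ar}(q)+0.225\,R_{N=Z}(q)
\end{equation}
throughout $\Ncl$. Such relations, and the discoverable entries of Table~\ref{tab:class}, also hold in every subclass. The hidden entries concern recoil data alone, since the imitating models may need many mediators and may violate external bounds. Section~\ref{sec:mismatch} treats a restricted class.

\section{How Far Can a Blind Direction Be Lifted?}
\label{sec:blind}

The coordinate $c_a$ also limits the measurement of a mediator. Take one flavor-universal vector with fixed $g_\nu$ and $m_X$ and known fluxes, so that
\begin{equation}
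R_a=[1-\phi(q)(\gamma_0+\gamma_1c_a)]^2,
\qquad
\phi(q)=\frac{\sqrt2\,g_\nu}{G_F(q^2+m_X^2)}.
\end{equation}
In this section, each target may have its own source and window. Suppose that all $c_a(q)$ lie in $[c_-,c_+]$, and define $W=\sum_a\int b_a\phi^2$.

\paragraph*{A bound for every test.}
Start from any couplings, and shift $\gamma_1$ by $\Delta\gamma_1$ and $\gamma_0$ by $-\frac12(c_++c_-)\Delta\gamma_1$. Each $\sqrt{R_a}$ changes by at most $\frac12|\phi\,\Delta\gamma_1|(c_+-c_-)$. By Eq.~\eqref{eq:tv}, \emph{distinguishing the two models with both error probabilities at most $p<1/2$ requires}
\begin{equation}
\label{eq:budget}
W(\Delta\gamma_1)^2(c_+-c_-)^2\ \ge\ 4\ln\frac1{4p(1-p)}.
\end{equation}
No Gaussian approximation is involved, and the bound remains valid at amplitude zeros. Smearing, inefficiency and coupling-independent backgrounds cannot evade it, since they can be regarded as part of a randomized test.

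In the contact limit, $W=N_\nu\phi^2$, where $N_\nu$ is the total SM event count. For Ge and Xe, resolving $|\phi\,\Delta\gamma_1|=0.1$ with $p=0.05$ requires $N_\nu>8.4\times10^4$.

\paragraph*{The best possible conditioning.}
Where it is defined, the Fisher matrix in $(\gamma_0,\gamma_1)$ is $4\sum_a\int b_a\phi^2(1,c_a)^T(1,c_a)$, independently of the couplings. Profiling $\gamma_0$ leaves $4W$ times the weighted variance of $c_a$. This variance is at most $(c_+-c_-)^2/4$, so
\begin{equation}
\label{eq:resolution}
\sigma(\gamma_1)\ge\frac1{(c_+-c_-)\sqrt W}.
\end{equation}
Equality holds when $W$ is divided equally between the two extremes, as in classical regression design \cite{Elfving}.

For $F_{p,a}=F_{n,a}$, the Fisher matrix in $(g_u,g_d)$ is a sum of projectors onto the rows $(1+x_a,2-x_a)$ with weights $\omega_a\ge0$. These rows make angles $\vartheta_a=\arctan[(1-2x_a)/3]$ with the diagonal. Let $\theta$ be the total angular spread. Projecting onto the bisector shows that the eigenvalues obey
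\begin{equation}
\label{eq:cot}
\frac{\lambda_+-\lambda_-}{\lambda_++\lambda_-}
=\frac{|\sum_a\omega_ae^{2i\vartheta_a}|}{\sum_a\omega_a}\ge\cos\theta,
\qquad\text{hence}\qquad
\sqrt{\frac{\lambda_+}{\lambda_-}}\ge\cot\frac\theta2.
\end{equation}
Equality again holds for equal weights at the extremes. The bound is $115.04$ for Ge/Xe, $79.6$ when Ar is added, and $34.2$ when an $N=Z$ target is added. To the quoted precision, the value in Ref.~\cite{Serao} is thus the optimum for that pair over all sources, exposures and mediator masses in this model.

\section{Dark-Matter Searches Without a Neutrino Template}
\label{sec:fog}

We return to a common flux and window and leave the entire class $\Ncl$ unknown.

\paragraph*{The optimal estimator.}
At each $q$, fit the $u_a$ by a polynomial $P^*_q(c_a)$ of degree at most two, using least squares with weights $b_a$ and no sign constraint. Taking the lowest-degree solution makes $P_q^*$ continuous in $q$. Define
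\begin{equation}
\label{eq:estimator}
h_a=u_a-P^*_q(c_a),
\qquad
I_*=\|h\|^2,
\qquad
\hat\alpha=\frac1{I_*}\sum_jh_{a_j}(q_j).
\end{equation}
\emph{If $I_*>0$, then $\hat\alpha$ is unbiased for every background in $\Ncl$ and every exposure. Its variance in the reference model is $1/I_*$, the smallest possible for an estimator with this property.}

The normal equations are $\sum_ab_ah_ac_a^m=0$ for $m=0,1,2$. By Eq.~\eqref{eq:cone}, neutrinos therefore contribute nothing to the mean. The signal contributes $\alpha\langle h,u\rangle/I_*=\alpha$. The variance is $\langle h^2,R\rangle/I_*^2$. It equals $1/I_*$ at $R=1$ and is at most $(\max R)/I_*$ for any other spectrum.

For optimality, let $\tilde\alpha$ be any such estimator with finite reference variance. Equation~\eqref{eq:poisson} shows that $\mathcal L_R$ is mean-square continuous in $R$, so $\tilde\alpha$ has zero mean for all hidden spectra. The score $\mathcal S_f=\sum_jf_{a_j}(q_j)-\langle f,1\rangle$ satisfies
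\[
\mathbb E_0\Big[\frac{\mathcal L_{1+tf}-1}{t}-\mathcal S_f\Big]^2
=\frac{e^{t^2\|f\|^2}-1}{t^2}-\|f\|^2\longrightarrow0
\qquad(t\downarrow0).
\]
It follows that $\mathbb E_0[\tilde\alpha\mathcal S_u]=1$ and that $\mathbb E_0[\tilde\alpha\mathcal S_P]=0$ for each continuous family $P$ of nonnegative quadratics. For a large constant $B$, the family $P^*$ is the difference of two such families, $P^*+B(1+c^2)$ and $B(1+c^2)$. Thus $\mathbb E_0[\tilde\alpha\mathcal S_h]=1$. Since $\mathbb E_0\mathcal S_h^2=I_*$, the Cauchy--Schwarz inequality gives $\operatorname{Var}_0\tilde\alpha\ge1/I_*$.

\paragraph*{A matched pair.}
Let a heavy target $H$ and a light target $L$ be matched. Define
\[
\tau(q)=\frac{b_L}{b_H}=\frac{\mathcal E_LQ_L^2}{\mathcal E_HQ_H^2},
\qquad
r(q)=\frac{\eta(v_L)}{\eta(v_H)}\le1,
\]
with $r=0$ where both signals vanish. The ratio $\tau$ does not depend on the flux or on the mediators. The fit is the weighted mean $P^*=(u_H+\tau u_L)/(1+\tau)$, and $u_L=ru_H$. Therefore
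\begin{equation}
\label{eq:pair}
I_*=\int b_Hu_H^2\,\frac{\tau}{1+\tau}\,(1-r)^2.
\end{equation}
If its background were known exactly, the heavy target would provide the information $I_0=\int b_Hu_H^2$, which we assume to be positive. For $\tau\ge\tau_0$ and $r\le r_*<1$, the uncertainty inflation relative to that experiment obeys
\begin{equation}
\label{eq:main}
D\equiv\sqrt{\frac{I_0}{I_*}}\ \le\ \frac{\sqrt{1+1/\tau_0}}{1-r_*}.
\end{equation}
This is the central bound. It involves neither the neutrino spectrum nor the mediators, and it holds even if the WIMP and neutrino spectra in $H$ are identical.

\paragraph*{An exact discovery test.}
Pool the momenta of both samples, and put $\xi_j=1$ for events in $H$ and $\xi_j=0$ for events in $L$. Then
\begin{equation}
\label{eq:test}
I_*\hat\alpha=\sum_j[u_H(q_j)-u_L(q_j)]\,[\xi_j-\pi_H(q_j)],
\qquad
\pi_H=\frac1{1+\tau}.
\end{equation}
Every model in $\Ncl$ has $R_H=R_L$. Given the pooled momenta, the $\xi_j$ are therefore independent Bernoulli variables with the known probabilities $\pi_H(q_j)$. Reject $\Ncl$ when the upper-tail probability of Eq.~\eqref{eq:test} under this law is at most $p$. \emph{The false-discovery probability is at most $p$ for every exposure, flux and set of mediators.} The nominal flux and the halo enter only through the weights, so an error in either affects only the power.

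To find the power, multiply both exposures by $\mathcal T\to\infty$, with $R=1+\alpha u$ and $\beta=\alpha\sqrt{I_*}$ fixed. The variable $\sqrt{I_*}\hat\alpha$ has mean $\beta$, variance tending to one, and higher cumulants $O(\mathcal T^{-1/2})$. It is thus asymptotically normal. Its conditional null variance, $I_*^{-1}\sum_j(u_H-u_L)^2\pi_H(1-\pi_H)$, tends to one in probability. The summands in Eq.~\eqref{eq:test} are bounded, so the Berry--Esseen theorem makes the critical value tend to the upper normal quantile $z_p$. The power tends to $F_{\rm N}(\beta-z_p)$, where $F_{\rm N}$ is the standard normal distribution function.

No test valid over $\Ncl$ has a larger limiting power. Such a test must also be valid for the hidden spectrum $R'=1+\alpha P^*$. Since $\ln(R/R')=\alpha h+O(\alpha^2)$, the cumulants of $\ln(\mathcal L_R/\mathcal L_{R'})$ tend to those of a normal variable with variance $\beta^2$. Its limiting mean is $\beta^2/2$ under $R$ and $-\beta^2/2$ under $R'$. The Neyman--Pearson lemma then bounds the limiting power by $F_{\rm N}(\beta-z_p)$.

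A $3\sigma$ discovery with $90\%$ probability consequently requires $\alpha\simeq4.28\,D/\sqrt{I_0}$ at large exposure. This decreases as $\mathcal T^{-1/2}$ and is $D$ times the value for a perfectly known background.

\paragraph*{Silicon and helium.}
We evaluate Eq.~\eqref{eq:main} with the inputs of Ref.~\cite{Serao}. Its xenon window of $0.5$--$3\,\mathrm{keV}$ corresponds to $q=11.047$--$27.06\,\mathrm{MeV}$. This is $2.3$--$14\,\mathrm{keV}$ in $^{28}$Si and $16$--$98\,\mathrm{keV}$ in $^4$He. The halo is a truncated Maxwellian with $(v_0,v_{\rm esc},v_E)=(220,544,232)\,\mathrm{km\,s^{-1}}$. For $v<v_{\rm esc}+v_E$, the function $\eta$ is proportional to
\begin{equation}
\label{eq:G}
\begin{gathered}
G(v)=\frac{\sqrt\pi}{2}\,(\operatorname{erf}t_+-\operatorname{erf}t_-)-(t_+-t_-)e^{-z^2},\\
t_-=\frac{v-v_E}{v_0},\qquad
t_+=\min\Big\{\frac{v+v_E}{v_0},z\Big\},\qquad
z=\frac{v_{\rm esc}}{v_0},
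\end{gathered}
\end{equation}
and it vanishes at higher speeds.

This function is log-concave. Indeed, $-v_0G'=e^{-t_-^2}(1-e^{-y})$, where $y=\min\{4vv_E/v_0^2,\,z^2-t_-^2\}$ is positive and concave in $v$. Since $\ln(1-e^{-y})$ is increasing and concave in $y$, the function $-G'$ is log-concave. Tail integrals of log-concave functions are log-concave \cite{Prekopa}.

It follows that $r=G(v_H+\Delta v)/G(v_H)$ is nonincreasing in both $v_H$ and $\Delta v=\frac q2(M_L^{-1}-M_H^{-1})$. Raising $q$ increases both arguments, while lowering $m_\chi$ increases only $v_H$. The largest value of $r$ thus occurs at threshold and at the largest WIMP mass considered. At threshold, $(v_{\rm Si},v_{\rm He})$ is $(339.5,720.4)\,\mathrm{km\,s^{-1}}$ for $m_\chi=6\,\mathrm{GeV}$ and $(63.5,444.4)\,\mathrm{km\,s^{-1}}$ for $m_\chi\to\infty$. Rounding conservatively gives
\begin{equation}
\label{eq:r}
\begin{aligned}
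r&\le\frac{G(720)}{G(340)}<\frac{5.4\times10^{-4}}{0.427}<0.0013
&&(m_\chi\le6\,\mathrm{GeV}),\\
r&\le\frac{G(444)}{G(64)}<\frac{0.150}{1.468}<0.103
&&(\text{all }m_\chi).
\end{aligned}
\end{equation}
For $\tau_0=1$, Eq.~\eqref{eq:main} yields $D<1.42$ and $D<1.58$, respectively. Both bounds hold for any dark-sector propagator.

\paragraph*{The xenon benchmark.}
Xenon and helium are not matched, but the same construction improves the V1 calculation of Ref.~\cite{Serao}. V1 mediators are flavor-universal vectors with $g_p=g_n$, and hence $\gamma_0=0$. For any number of them, the local model is
\[
R_a=1+\alpha u_a+c_af(q)+\zeta,
\]
where $f$ is a sum of propagators and $\zeta$ is a flux normalization with Gaussian width $\sigma_\zeta$. The profiled Fisher information is
\[
I_{\rm prof}=\inf_{f,\zeta}\big[\|u-cf-\zeta\|^2+\zeta^2/\sigma_\zeta^2\big].
\]
It vanishes for xenon alone, because sums of propagators are dense.

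With helium, put $k=c_{\rm Xe}/c_{\rm He}=0.83865$ and choose $\tilde h_H=u_H$ and $\tilde h_L=-ku_H/\tau$. Then $\langle\tilde h,cf\rangle=0$ for every $f$, so $\langle\tilde h,u\rangle=\langle\tilde h,u-cf-\zeta\rangle+\zeta\langle\tilde h,1\rangle$. The Cauchy--Schwarz inequality gives
\[
I_{\rm prof}\ge\frac{\langle\tilde h,u\rangle^2}{\|\tilde h\|^2+\sigma_\zeta^2\langle\tilde h,1\rangle^2}.
\]
Here $u_L=ru_H/k^2$. Writing $N_H=\int b_H$, we have
\[
\langle\tilde h,u\rangle\ge\Big(1-\frac{r_*}{k}\Big)I_0,
\qquad
\|\tilde h\|^2\le\Big(1+\frac{k^2}{\tau_0}\Big)I_0,
\qquad
\langle\tilde h,1\rangle^2=(1-k)^2\Big(\int b_Hu_H\Big)^2\le(1-k)^2N_HI_0.
\]
Therefore
\begin{equation}
\label{eq:xe}
\sqrt{\frac{I_0}{I_{\rm prof}}}\le
\frac{\sqrt{1+k^2/\tau_0+(1-k)^2N_H\sigma_\zeta^2}}{1-r_*/k}.
\end{equation}
Equation~\eqref{eq:r} still applies because $v_{\rm Xe}<v_{\rm Si}$. For $N_H=1000$, $\sigma_\zeta=0.05$ and $\tau_0=1$, the numerator is below $1.330$. The inflation is below $1.34$ for $m_\chi\le6\,\mathrm{GeV}$ and below $1.52$ for all masses. Using the binned value of $I_0$ adopted in Ref.~\cite{Serao} can only lower these ratios.

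\begin{table}[t]
\centering\small
\caption{Uncertainty inflation relative to the heavy target with a known background. The first three rows are quoted from Ref.~\cite{Serao} for $m_X=1$, $10$ and $50\,\mathrm{MeV}$. The prior is a width of $10^{-11}$ on $g_\nu g_q$. The xenon rows use $1000$ SM xenon events, and the helium rows assume $\tau\ge1$.}
\label{tab:D}
\begin{tabular}{@{}lllcc@{}}
\toprule
Targets & Mediators & Flux & $m_\chi=6\,\mathrm{GeV}$ & Any $m_\chi$\\
\midrule
Xe & one V1, free & fixed & $3.068,\ 4.078,\ 12.596$ & ---\\
Xe & one V1, prior & fixed & $1.950,\ 1.609,\ 1.011$ & ---\\
Xe & one V1, prior & $5\%$ & $2.482,\ 2.236,\ 1.868$ & ---\\
\midrule
Xe & any V1 set, free & fixed & $\infty$ & $\infty$\\
Xe + He & any V1 set, free & $5\%$ & $<1.34$ & $<1.52$\\
Si + He & all of $\Ncl$ & arbitrary & $<1.42$ & $<1.58$\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:D} collects the results. The only earlier value below our bounds is $1.011$, for which a fixed flux and a tight prior almost determine the background. The improvement does not come merely from adding events. If $1000$ events are shared between the two targets with $\tau=1$, the bounds at $6\,\mathrm{GeV}$ grow by at most $\sqrt2$ relative to the original $1000$-event reference. They become $1.89$ and $2.01$, still below every free-coupling value for xenon alone.

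The price is detector mass. The SM rate per unit mass scales as $Q_a^2/A_a$, so $\tau=1$ requires a helium mass about $7$ times the silicon mass or $47$ times the xenon mass. Equal masses of helium and silicon give $\tau_0\simeq1/7$ and a bound of about $2.83$ for $m_\chi\le6\,\mathrm{GeV}$. Table~\ref{tab:D} therefore compares information per neutrino event and does not rank sensitivity per tonne.

\section{Unmatched Targets and Subleading Corrections}
\label{sec:mismatch}

\paragraph*{The exact cost of a charge mismatch.}
An unmatched pair remains useful if the amplitude $\mathcal A_1$ is restricted. This amplitude vanishes in the SM and, by Eq.~\eqref{eq:affine}, mainly measures the new proton coupling. For $\epsilon>0$, let $\Ncl_\epsilon$ contain the models with $|\mathcal A_1|\le\epsilon|\mathcal A_0+c_L\mathcal A_1|$ at every $q$. The flux remains arbitrary. For a single flavor-universal vector, the condition is $|\phi\gamma_1|\le\epsilon|V_L|$.

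\emph{For $\Delta c\neq0$, a positive continuous spectrum is hidden with respect to $\Ncl_\epsilon$ if and only if}
\begin{equation}
\label{eq:floor}
\big|\sqrt{R_H/R_L}-1\big|\le\epsilon\,|\Delta c|\qquad\text{\emph{at every} }q.
\end{equation}
Necessity is the triangle inequality for $\sqrt{R_a}=|\mathcal A_0+c_a\mathcal A_1|$. For sufficiency, take $0<t<1$ and
\[
V(c)=\sqrt{R_L}+t\,\frac{\sqrt{R_H}-\sqrt{R_L}}{c_H-c_L}\,(c-c_L).
\]
This amplitude obeys the defining inequality strictly, and so do sufficiently accurate approximations by vector propagators. Letting $t\to1$ proves the claim. Spectra that violate Eq.~\eqref{eq:floor} are discoverable by the projection argument of Section~\ref{sec:cone}.

To first order, a signal is hidden when the fractional excesses $\alpha u_H$ and $\alpha u_L$ differ by less than $2\epsilon|\Delta c|$. This is $0.18\epsilon$ for Ge/Xe and $0.68\epsilon$ for He/Xe. Equations~\eqref{eq:kappa}, \eqref{eq:resolution} and \eqref{eq:floor} now connect the two results of Ref.~\cite{Serao}. For large $\kappa_2$, the uncertainty along the blind direction grows as $\kappa_2$, while the difference between targets that neutrinos can imitate shrinks as $1/\kappa_2$.

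The conditional test extends to any known mismatch bound $R_H\le\Gamma R_L$. Replace $\pi_H$ by $\Gamma/(\Gamma+\tau)$ and use nonnegative weights. The true labels are then stochastically smaller than the assumed ones, so the false-discovery bound is preserved. For $\Ncl_\epsilon$, one has $\Gamma=(1+\epsilon|\Delta c|)^2$.

\paragraph*{Nuclear structure and recoil.}
Unequal proton and neutron radii slightly spoil the matching of $N=Z$ nuclei. To order $q^2$, the effective proton fraction is $\frac12+q^2(\langle r_n^2\rangle-\langle r_p^2\rangle)/24$. If $\langle r_n^2\rangle-\langle r_p^2\rangle$ differs by an illustrative $0.3\,\mathrm{fm}^2$ between the targets, then $|\Delta c|\simeq1.1\times10^{-3}$ at $27\,\mathrm{MeV}$. This is about $80$ times smaller than the Ge/Xe value.

For vector interactions on matched spin-zero nuclei, recoil corrections can be kept exactly. The tree-level kinematic factor is $1-T/E-M_aT/(2E^2)$, or
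\[
K_a(E,q)=\max\Big\{0,\ 1-\frac{q^2}{4E^2}-\frac{q^2}{2M_aE}\Big\},
\qquad K_L\le K_H.
\]
Use $K_a$ in $b_a$, and write $\Phi\operatorname{tr}(V\varrho V^\dagger)=\Phi_0\,J(E,q)$. Then
\begin{equation}
\label{eq:recoil}
\frac{R_H}{R_L}=\frac{1+d_J}{1+d_1},
\qquad
d_J=\frac{\int dE\,\Phi_0J\,(K_H-K_L)}{\int dE\,\Phi_0J\,K_L},
\end{equation}
where $d_1$ is the value for $J=1$. If $J$ does not depend on $E$, the test remains exact to all orders in $E/M_a$. This case covers an unknown flux normalization together with arbitrary flavor-universal vector mediators. If instead $\sup_EJ\le\Lambda\inf_EJ$, then $d_J\le\Lambda d_1$, and $\Gamma=1+(\Lambda-1)d_1$ is a valid mismatch bound. In Eq.~\eqref{eq:pair}, $r$ is replaced by $(1+d_1)r$. As an indication of scale, $11\,\mathrm{MeV}$ neutrinos give $d_1<0.0052$ at $q=15\,\mathrm{MeV}$ with a helium control. The correction grows near the spectral endpoint.

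\paragraph*{Effects not included.}
We have not bounded radiative corrections, two-body currents, or recoil corrections to scalar exchange. Elastic spin-dependent responses vanish for $^4$He and $^{28}$Si, but are neglected for $^{73}$Ge and $^{131}$Xe. Isotopic impurities, other backgrounds, and errors in relative efficiency or energy scale must be modeled or included in $\Gamma$. They can produce an instrumental floor, and the steep recoil spectrum makes the relative energy scale especially important. The cancellation established here concerns ignorance of the neutrino flux and interactions.

\section{Conclusions}

At fixed momentum transfer and leading coherent order, the ratio of a neutrino rate to its SM value is a nonnegative quadratic function of one nuclear coordinate. With arbitrary vector and scalar mediators, this is the only restriction. It determines which combinations of targets can establish a dark-matter signal without a neutrino model.

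Measuring a mediator requires targets that are far apart in this coordinate. The resulting limit holds for any number of targets and any test, and it identifies the Ge/Xe condition number of $115$ as an optimum for that pair. A model-independent dark-matter search with two targets requires the coordinates to coincide. Neutrino rates then remain proportional, while WIMP rates differ through the nuclear mass.

For an ideal silicon--helium pair with equal neutrino statistics in the benchmark window and halo, complete ignorance of the flux and mediators costs less than a factor of $1.58$ in sensitivity at any accessible WIMP mass. The associated test is valid at finite exposure and asymptotically optimal. Whether a real experiment can approach this bound depends on the available helium mass and on the relative calibration of the two detectors.

\end{document}
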